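\documentclass[12pt]{amsart}

\usepackage{amssymb}
\def\Irr{{\rm Irr}}
\def\Cay{{\rm Cay}}
\def\Aut{{\rm Aut}}
\def\Inn{{\rm Inn}}
\def\Alt{{\rm Alt}}
\def\Sym{{\rm Sym}}
\def\PSL{{\rm PSL}}
\def\PSU{{\rm PSU}}
\def\PSp{{\rm PSp}}
\def\POm{{\rm P\Omega}}
\def\GF{{\rm GF}}
\def\eps{\varepsilon}
\theoremstyle{definition}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hyp}[equation]{Hypotheses}

\newcounter{case}
\newenvironment{case}{\refstepcounter{case}\par\medskip\noindent\em
Case \thecase.\ }{\par}

\begin{document}

\title[Strongly regular graphs and holomorphic simple groups]
{Strongly Regular Graphs and Holomorphic Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Cayley graph on a finite nonabelian simple group, whose
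connection set is a union of conjugacy classes, is strongly regular only
if it is complete or null. Morris, Praeger and Spiga proved this under
an edge-transitivity hypothesis. It follows that exactly seven of the
eight O'Nan--Scott types occur among groups acting primitively on
nontrivial strongly regular graphs, and that no nonabelian simple group
has a supercharacter theory with three superclasses. The proof combines
the Classification of Finite Simple Groups with a theorem, independent
of the Classification, on groups with a cyclic Sylow subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about any family of vertex-transitive graphs is which
of the eight types of primitive or quasiprimitive group \cite{Praeger}
can act on its members. Answers usually depend on some further
transitivity, on edges or on paths. Morris, Praeger and Spiga \cite{MPS}
took up the question for strongly regular graphs, and proved that a
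holomorphic simple group cannot be transitive on both the vertices and
the edges of a connected strongly regular graph. They commented that
edge-transitivity is an awkward hypothesis, since it need not pass to
the complement, but that progress without it seemed very difficult.
This paper determines the types that occur when nothing is assumed about
the action on edges.

A graph on $n$ vertices is a \emph{strongly regular graph (srg)} with
parameters $(n,k,\lambda,\mu)$ if two vertices have $k$, $\lambda$ or
$\mu$ common neighbours according as they are equal, adjacent, or
distinct and nonadjacent. We call an srg \emph{nontrivial} if $n>1$ and
both it and its complement are connected. The following term will be
convenient.

\begin{defn}
A \emph{central srg} on a finite group $T$ is a nontrivial strongly
regular Cayley graph on $T$ whose connection set is a union of
conjugacy classes.
\end{defn}

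Our main result (Corollaries~\ref{main} and~\ref{noHS}) is that
\emph{there is no central srg on any finite nonabelian simple group}.
Equivalently, \emph{the only strongly regular graphs admitting a
holomorphic simple group are the complete and null graphs}. Each of the
other seven types does occur. In particular, the result cannot be
extended to direct products of simple groups, since
$K_{|T|}\square K_{|T|}$ is a central srg on $T\times T$.

The proof in \cite{MPS} uses the fact that all classes in the connection
set have the same size. It bounds the order of a centraliser from above,
and has no counterpart for an arbitrary union of classes. Connection
sets of strongly regular Cayley graphs are also known as regular partial
difference sets; see \cite{Ma}, mainly for abelian groups. For
nonabelian groups, Nelson and Swartz \cite{NS}, extending work of Ott,
obtain restrictions by reducing representations modulo primes that
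divide $n$ but not the difference of the two restricted eigenvalues. We
will see that a central srg has no such primes. A theorem of Wielandt
\cite[Theorem 25.4]{Wielandt} excludes central srgs on abelian groups of
composite order with a nontrivial cyclic Sylow subgroup. Chen, Muzychuk
and Ponomarenko \cite{CMP} extended this theory to central Schur rings,
but its conclusion, imprimitivity, is impossible for a simple group.
Finally, the special case of generalised quadrangles was studied by
Bamberg, Popiel and Praeger \cite{BPP}. We understand that Di and Feng
have since completed that case, and we claim no novelty for it.

A central srg on $T$ gives a character of $T$ that takes only two values
on nonidentity elements. To show that this is impossible, we
\begin{enumerate}
\item use block theory to find pairs of elements on which this
  character must agree;
\item prove that, if $T$ has a nontrivial cyclic Sylow $\ell$-subgroup,
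  the character cannot be constant on the elements of order divisible
  by $\ell$;
\item find, for each simple group, a prime $\ell$ for which this leads
  to a contradiction.
\end{enumerate}
Step (1) is carried out in Section 2.

In Section 3, we prove (2). This is the heart of the argument, and it
does not require $T$ to be simple. It already excludes every group of
composite order with a self-centralising subgroup of prime order.

In Section 4, we deal with the alternating groups, by combining (2) with
estimates for character values.

In Section 5, we deal with the sporadic groups and the groups of Lie
type. The Classification of Finite Simple Groups then gives the main
result, and we deduce its consequences for O'Nan--Scott types,
supercharacter theories, difference sets and partial geometries.

\section{Central srgs and characters}

\noindent
\textbf{Notation:}\quad All groups are finite. In $\Cay(T,S)$, where
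$1\notin S=S^{-1}$, the vertices $g,h\in T$ are adjacent when
$g^{-1}h\in S$. The indicator function of $U\subseteq T$ is $1_U$, so
$1_T$ is the principal character. For $Z\subseteq\Irr(T)$ we put
$$\rho_Z=\sum_{\chi\in Z}\chi(1)\chi.$$
For a prime $\ell$, the largest power of $\ell$ dividing $n$ is
$n_\ell$. An element is \emph{$\ell$-singular} if $\ell$ divides its
order, and \emph{$\ell$-regular} otherwise.

\medskip
We use the following facts from \cite[Chapter 10]{GoRo}. A nontrivial
srg has three eigenvalues $k,\theta,\tau$, where $k$ is simple,
$k>\theta>0$ and $\tau<-1$. Its complement is a nontrivial srg with
eigenvalues $n-k-1$, $-1-\tau$ and $-1-\theta$. Either $\theta$ and
$\tau$ are integers, or $k=(n-1)/2$ and $\theta,\tau$ are the irrational
numbers $(-1\pm\sqrt n)/2$.

If $S$ is a union of conjugacy classes, then the eigenvalues of
$\Cay(T,S)$ are the numbers
$\omega_\chi=\sum_{g\in S}\chi(g)/\chi(1)$, for $\chi\in\Irr(T)$.
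The following hypotheses fix our notation for the rest of the paper.

\begin{hyp}\label{hyps}
Let $T$ be a group whose order $n$ is not a prime power, and let
$\Gamma=\Cay(T,S)$ be a central srg with eigenvalues $k>\theta>\tau$.
Put $S'=T\setminus(S\cup\{1\})$ and $\delta=\theta-\tau$. Let $X$ and
$Y$ be the sets of $\chi\in\Irr(T)$ with $\omega_\chi=\theta$ and
$\omega_\chi=\tau$, respectively.
\end{hyp}

The sets $X$ and $Y$ partition $\Irr(T)\setminus\{1_T\}$. Passing to the
complement of $\Gamma$ interchanges $S$ with $S'$, and $X$ with $Y$.

\begin{lem}\label{values}
Under Hypotheses~\ref{hyps},
\begin{enumerate}
\item $\theta$ and $\tau$ are integers, and $X$ and $Y$ are invariant
  under Galois conjugation;
\item $\rho_X$ takes a constant integer value $\alpha\ge1$ on $S$, and a
  constant integer value $\beta\le-2$ on $S'$, where
  $\alpha-\beta=n/\delta$;
\item $\rho_Y(g)=-1-\rho_X(g)$ for $g\ne1$, and neither $\rho_X$ nor
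  $\rho_Y$ has a zero; and
\item if $U$ is $S\cup\{1\}$ or $S'\cup\{1\}$, then
  $\langle 1_U,\chi\rangle\ne0$ for all $\chi\in\Irr(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\langle1_S,\chi\rangle=\omega_\chi\chi(1)/n$, we have
$n1_S=k1_T+\theta\rho_X+\tau\rho_Y$. Also $1_T+\rho_X+\rho_Y$ is the
regular character. So for $g\neq1$ we have $\rho_Y(g)=-1-\rho_X(g)$ and
$$n1_S(g)=k-\tau+\delta\rho_X(g).$$
Thus $\rho_X$ equals $\alpha=(n-k+\tau)/\delta$ on $S$, and
$\beta=-(k-\tau)/\delta$ on $S'$. The inequalities $n-k-1>-1-\tau$ and
$k>\theta$ give $\alpha>0$ and $\beta<-1$.

If $\theta$ is irrational, then $\alpha,\beta=(-1\pm\sqrt n)/2$.
Evaluating $\rho_X$ at elements of two different prime orders puts
$\sqrt n$ in two cyclotomic fields whose intersection is $\mathbb Q$, a
contradiction. So every $\omega_\chi$ is an integer, which gives (1).
Now $\alpha$ and $\beta$ are rational algebraic integers, and (2) and
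(3) follow. For (4), if $\chi\ne1_T$ then
$n\langle1_U,\chi\rangle/\chi(1)$ is one of $1+\theta$, $1+\tau$,
$-\theta$ and $-\tau$, none of which is zero.
\end{proof}

Let $\ell$ be a prime dividing $n$. We regard an $\ell$-block $B$ of $T$
as a subset of $\Irr(T)$, and write $B_0$ for the block containing
$1_T$. We need three standard facts \cite[Chapters 2 and 3]{Navarro}.
\begin{itemize}
\item[(B1)] Characters in the same block have central characters that
  are congruent modulo a prime ideal above $\ell$. A character whose
  degree is divisible by $n_\ell$ forms a block on its own.
\item[(B2)] The character $\rho_B$ vanishes on $\ell$-singular elements,
  and the values of $\rho_B/n_\ell$ are algebraic integers.
\item[(B3)] The class functions vanishing on $\ell$-singular elements
  are the linear combinations of the projective indecomposable
  characters. Each of these characters has degree divisible by $n_\ell$,
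  and has all its constituents in one block.
\end{itemize}

The next lemma is known for abelian groups \cite{Ma}.

\begin{lem}\label{primes}
Under Hypotheses~\ref{hyps}, every prime dividing $n$ divides $\delta$.
\end{lem}

\begin{proof}
Suppose that the prime $\ell$ divides $n$ but not $\delta$. By (B1), no
$\ell$-block meets both $X$ and $Y$. Hence one of these sets, say $Z$,
is disjoint from $B_0$ and is a union of blocks. By (B2), $\rho_Z$ has a
zero, contradicting Lemma~\ref{values}(3).
\end{proof}

\begin{cor}\label{link}
Under Hypotheses~\ref{hyps}, let $\ell'$ be a prime dividing $n$, and
let $g,h\in T\setminus\{1\}$. Suppose that $n_{\ell'}$ divides $\chi(1)$
for every $\chi\in\Irr(T)$ with $\chi(g)\ne\chi(h)$. Then $g\in S$ if
and only if $h\in S$.
\end{cor}

\begin{proof}
The integer $\rho_X(g)-\rho_X(h)$ is divisible by $n_{\ell'}$. By
Lemma~\ref{primes}, $\alpha-\beta=n/\delta$ is not.
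\end{proof}

\section{Groups with a cyclic Sylow subgroup}

In this section, $T$ is a group of order $n$ with a nontrivial cyclic
Sylow $\ell$-subgroup. We begin with a well-known count.

\begin{lem}\label{count}
The group $T$ has at least $n/\ell$ elements that are $\ell$-singular.
\end{lem}

\begin{proof}
Let $Q$ be a subgroup of order $\ell$, and let $C=C_T(Q)$. Each coset of
$Q$ in $C$ contains at most one $\ell$-regular element, so $C$ has at
least $|C|(\ell-1)/\ell$ elements $g$ that are $\ell$-singular. As Sylow
$\ell$-subgroups are cyclic, $Q$ is the subgroup of order $\ell$ in
$\langle g\rangle$ for each such $g$. Different conjugates of $Q$
therefore contribute different elements. There are at least
$n/((\ell-1)|C|)$ conjugates, since $|N_T(Q):C|\le\ell-1$.
\end{proof}

The blocks of $T$ are described by the theory of Brauer and Dade; see
\cite{Dade} or \cite[Chapter VII]{Feit}. Let $B$ be an $\ell$-block with
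more than one character. Then $B$ consists of characters
$\chi_1,\ldots,\chi_e$, where $e$ divides $\ell-1$, together with at
least one further character. The further characters are called
\emph{exceptional}, and we denote their sum by $\chi_0$. There is a tree
on $\{0,1,\ldots,e\}$ such that the projective indecomposable characters
of $B$ are the sums $\chi_i+\chi_{i'}$, where $\{i,i'\}$ is an edge. If
$B=B_0$, the notation can be chosen so that $\chi_1=1_T$.

Let $\eps_i=1$ or $-1$ according as the distance from $1$ to $i$ in the
tree is even or odd. Applying (B3) along the edges gives the following.
\begin{itemize}
\item[(T1)] If a linear combination of the characters in $B$ vanishes on
  $\ell$-singular elements, then it has the form
  $\sum_{i=0}^ec_i\chi_i$, where $\sum_{i=0}^e\eps_ic_i=0$.
\item[(T2)] For every $i$, we have
  $\eps_i\chi_i(1)\equiv\chi_1(1)\pmod{n_\ell}$, and
  $\eps_i\chi_i=\chi_1$ on $\ell$-singular elements.
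\end{itemize}

The next lemma is a case of a theorem of Harada \cite{Harada}. We give
the short proof.

\begin{lem}\label{harada}
If $Z$ is a subset of an $\ell$-block $B$, and $\rho_Z$ vanishes on
$\ell$-singular elements, then $Z=\emptyset$ or $Z=B$.
\end{lem}

\begin{proof}
We may assume that $|B|>1$. By (T1), $Z$ contains all or none of the
exceptional characters. By (B2) we may replace $Z$ by $B\setminus Z$, so
assume that it contains none. Then (T1) and (T2) give
$$0=\sum_{\chi_i\in Z}\eps_i\chi_i(1)\equiv|Z|\chi_1(1)\pmod{n_\ell}.$$
Here $|Z|\le e<\ell$, and $n_\ell\nmid\chi_1(1)$ by (B1). Hence $Z$ is
empty.
\end{proof}

We can now prove the main result of this section. The idea is to replace
$\rho_X$ or $\rho_Y$ by a virtual character that is congruent to it
modulo $\ell$ and has norm less than $\ell$. Its values lie in two
residue classes, while its mean and variance are known exactly, and
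these two pieces of information are incompatible.

\begin{thm}\label{cyclic}
Under Hypotheses~\ref{hyps}, if $T$ has a nontrivial cyclic Sylow
$\ell$-subgroup, then both $S$ and $S'$ contain $\ell$-singular
elements.
\end{thm}

\begin{proof}
Suppose not. Then all $\ell$-singular elements lie in $U$, where $U$ is
$S\cup\{1\}$ or $S'\cup\{1\}$. So $\rho_X-\gamma1_T$ vanishes on
$\ell$-singular elements, for some $\gamma\in\{\alpha,\beta\}$. By (B3),
so does its component in each block. By Lemma~\ref{harada}, every block
other than $B_0$ is contained in $X$ or in $Y$. By (T1), the exceptional
characters of $B_0$ lie all in $X$ or all in $Y$.

From now on, $e$, $\chi_i$ and $\eps_i$ refer to $B_0$. Choose
$Z\in\{X,Y\}$ containing no exceptional character of $B_0$, and put
$Z_0=Z\cap B_0$ and $j=|Z_0|$. The set $Z\setminus Z_0$ is a union of
blocks, and $\rho_Z$ has no zero, so $Z_0$ is nonempty by (B2). Since
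$Z_0\subseteq\{\chi_2,\ldots,\chi_e\}$, we have
$$1\le j\le\ell-2.$$
Define
$$\psi=\sum_{\chi_i\in Z_0}\eps_i\chi_i.$$
By (T2), $\eps_i$ is the value of $\chi_i$ on any $\ell$-singular
element, and $\chi_i(1)\equiv\eps_i\pmod\ell$. As $Z$ and $B_0$ are
invariant under Galois conjugation, $\psi$ is integer-valued.
Furthermore, $\psi=j$ on $\ell$-singular elements,
$\psi(1)\equiv j\pmod\ell$, and
\begin{equation}\label{moments}
\frac1n\sum_{g\in T}\psi(g)=0,\qquad \frac1n\sum_{g\in T}\psi(g)^2=j.
\end{equation}

By (B2), we have $\rho_Z\equiv\rho_{Z_0}\equiv\psi\pmod\ell$. Since
$\rho_Z$ is constant on $S$ and on $S'$, there is an integer $c$ with
$j-\ell<c\le j$ such that, modulo $\ell$,
$$\psi\equiv j\ \text{ on }U,\qquad
\psi\equiv c\ \text{ on }T\setminus U.$$
In particular, $\psi$ has no value strictly between $j-\ell$ and $c$,
and none strictly between $c$ and $j$. So the functions
$$\Phi_1=(\psi-c)(\psi-j)\quad\text{and}\quad
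\Phi_2=(\psi-c)(\psi-j+\ell)$$
are nonnegative on $T$.

By~\eqref{moments}, the mean of $\Phi_1$ is $j(1+c)$, so $c\ge-1$. The
mean of $\Phi_2$ is $j-c(\ell-j)$, and $\Phi_2=(j-c)\ell$ on the set $L$
of $\ell$-singular elements. By Lemma~\ref{count},
\begin{equation}\label{squeeze}
j-c(\ell-j)\ \ge\ (j-c)\ell\,|L|/n\ \ge\ j-c.
\end{equation}
Since $\ell-j\ge2$, this gives $c\le0$. Thus $c$ is $-1$ or $0$.

Suppose that $c=-1$. Then $\Phi_1$ has mean zero, so it vanishes, and
$\psi+1_T=(j+1)1_U$. Hence $1_U$ is orthogonal to the exceptional
characters of $B_0$, contradicting Lemma~\ref{values}(4).

Suppose that $c=0$. Then equality holds throughout~\eqref{squeeze}, so
$|L|=n/\ell$ and $\Phi_2$ vanishes outside $L$. This means that
$\psi=j-\ell$ on $U\setminus L$, and $\psi=0$ outside $U$. Therefore
$$\ell1_L-\psi=(\ell-j)1_U.$$
For $\chi_i\in Z_0$ we have
$\langle\ell1_L,\chi_i\rangle=\eps_i=\langle\psi,\chi_i\rangle$. So
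$\langle1_U,\chi_i\rangle=0$, again contradicting Lemma~\ref{values}(4).
\end{proof}

\begin{cor}\label{selfcent}
There is no central srg on a group of composite order that has a
self-centralising subgroup of prime order.
\end{cor}

\begin{proof}
Such a subgroup, of order $\ell$ say, is a Sylow subgroup, so a central
srg would satisfy Hypotheses~\ref{hyps}. Every $\ell$-singular element
generates a conjugate of this subgroup. The rational-valued character
$\rho_X$ is therefore constant on $\ell$-singular elements,
contradicting Theorem~\ref{cyclic}.
\end{proof}

\section{The alternating groups}

Corollary~\ref{selfcent} applies to $\Alt(m)$, for $m\ge5$, whenever one
of $m$, $m-1$ and $m-2$ is prime. For the other degrees, we show that
Theorem~\ref{cyclic} forces both $\alpha$ and $|\beta|$ to be large,
whereas $\rho_X$ is small on a long cycle.

\begin{hyp}\label{alt-hyps}
Assume Hypotheses~\ref{hyps}, with $T=\Alt(m)$ and $m\ge6$. Write
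$\rho=\rho_X$, $f=\rho(1)$ and $w=f/n$. Replacing $\Gamma$ by its
complement if necessary, assume that $w\le1/2$.
\end{hyp}

The class function $(\rho-\alpha)(\rho-\beta)$ vanishes away from the
identity, so it is $\nu$ times the regular character for some $\nu$.
Note that $\langle\rho,\rho\rangle=f$. Taking the inner product with
$1_T$, and evaluating at the identity, we obtain
\begin{equation}\label{nu}
\nu=f-\alpha|\beta|=(f-\alpha)(f+|\beta|)/n.
\end{equation}
As $T$ is simple, $\alpha<f$. So $\nu$ is a positive integer, and since
$|\beta|\le f$ it follows that
\begin{equation}\label{flarge}
2f^2>n.
\end{equation}

\begin{lem}\label{estimates}
Under Hypotheses~\ref{alt-hyps}, suppose that each of $S$ and $S'$
contains an element whose centraliser has order at most $c$. Put
$\eta=\sqrt{c/f}$.
\begin{enumerate}
\item If $|\rho(g)|\le b$ for some $g\ne1$, then
  $$\sqrt w\,\bigl(1-(1+\eta)w\bigr)\le b\sqrt{c/n}.$$
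\item If $\varphi$ is a character of $T$ with
  $\langle\varphi,1_T\rangle=0$, $\langle\rho^2,\varphi\rangle\ge f$ and
  $\varphi(1)\le d$, then
  $$1/d\le\eta+(1+\eta)w.$$
\end{enumerate}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and column orthogonality,
$\rho(g)^2\le f|C_T(g)|$ for all $g$. So $\alpha$ and $|\beta|$ are both
at most $\sqrt{cf}=\eta f$, and~\eqref{nu} gives $\nu\le(1+\eta)wf$.

In (1), one of $\alpha$ and $|\beta|$ is at most $b$. Hence
$f-\nu=\alpha|\beta|\le b\sqrt{cf}$, and the inequality follows. In (2),
we have $0\le\langle\rho,\varphi\rangle\le\varphi(1)$, so
$$f\le\langle\rho^2,\varphi\rangle
=(\alpha+\beta)\langle\rho,\varphi\rangle+\nu\varphi(1)
\le(\alpha+\nu)d.\qedhere$$
\end{proof}

To find suitable $b$ and $d$, we use the character theory of $\Sym(m)$
and $\Alt(m)$ from \cite[Chapter 2]{JK}. Let $\chi_\pi$ be the character
of $\Sym(m)$ labelled by the partition $\pi$. Its restriction to $T$ is
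irreducible unless $\pi$ is self-conjugate, with diagonal hook lengths
$h_1,\ldots,h_r$ say. In that case it is the sum of two characters
$\chi_\pi^\pm$. These agree, and are rational, except on the two classes
of cycle type $(h_1,\ldots,h_r)$, where they take the values
$(\eps\pm\sqrt{\eps h_1\cdots h_r})/2$ for a sign $\eps$. Put
$$b_0=(m-4)2^{m-4}+1.$$

\begin{lem}\label{longcycle}
Under Hypotheses~\ref{alt-hyps}, there is some $g\ne1$ with
$|\rho(g)|\le b_0\sqrt m$. If $X$ is invariant under $\Sym(m)$, then
$g$ can be chosen with $|\rho(g)|\le b_0$.
\end{lem}

\begin{proof}
Let $g$ be a cycle of length $m$ or $m-1$, whichever is odd. By the
Murnaghan--Nakayama rule, $\chi_\pi(g)\in\{0,\pm1\}$ for every $\pi$.
Let $\Sigma$ be the sum of the degrees of the $\chi_\pi$ with
$\chi_\pi(g)\ne0$. If $m$ is odd, the partitions concerned are the
hooks, and $\Sigma=2^{m-1}$. If $m$ is even, they are $(m)$, $(1^m)$ and
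the partitions $(m-i,2,1^{i-2})$. Inducing the sum of the hook
characters of $\Sym(m-1)$ gives each of these once, and each nonlinear
hook character twice. So in this case
$\Sigma=m2^{m-2}-2(2^{m-1}-2)$. In both cases $\Sigma\le4b_0$.

Since the regular character vanishes at $g$, the degrees of the
$\chi_\pi$ with $\chi_\pi(g)=1$ add up to $\Sigma/2$, as do those with
$\chi_\pi(g)=-1$. Let $g'$ be the conjugate of $g$ by a transposition.
Then $\rho(g)+\rho(g')=\sum_\pi u_\pi\chi_\pi(1)\chi_\pi(g)$, where each
$u_\pi\in\{0,\frac12,1\}$. Hence $|\rho(g)+\rho(g')|\le2b_0$. This
proves the second assertion.

Just one pair of characters $\chi_\pi^\pm$ distinguishes $g$ from $g'$.
For this pair $\chi_\pi(g)\ne0$, so $\chi_\pi^\pm(1)\le\Sigma/4\le b_0$.
Therefore $|\rho(g)-\rho(g')|\le b_0\sqrt m$, and
$|\rho(g)|\le b_0(1+\sqrt m/2)\le b_0\sqrt m$.
\end{proof}

\begin{lem}\label{testchar}
Under Hypotheses~\ref{alt-hyps}, there is a character $\varphi$ as in
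Lemma~\ref{estimates}(2) with $d=m^3/3$. If $m=16$, then $X$ is
invariant under $\Sym(16)$, and we may take $d=104$.
\end{lem}

\begin{proof}
Let $K$ be the centraliser in $T$ of a $3$-cycle $z$, and let
$\varphi+1_T$ be the permutation character on the cosets of $K$. Then
$\varphi(1)<m^3/3$. In a nontrivial irreducible representation of $T$,
the element $z$ is not scalar, so the restriction to $K$ is reducible.
Hence
$$\langle\rho^2,\varphi\rangle=\langle\rho,\rho\rangle_K-f
\ge\sum_{\chi\in X}2\chi(1)^2-f=f.$$

Now let $m=16$. The products $h_1\cdots h_r$ are $15$, $39$, $55$, $63$
and $105$, none of which is a square. So $\chi_\pi^+$ and $\chi_\pi^-$
are always Galois conjugate, and $X$ is invariant under $\Sym(16)$.

Take $\varphi=\chi_{(14,2)}$, of degree $104$; this is the difference of
the permutation characters on $2$-subsets and on points. Suppose that
$\pi$ has $r_1$ removable boxes and $r_2$ removable dominoes. The
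branching rules give
$$\langle\chi_\pi^2,\varphi\rangle
=\langle\chi_\pi,\chi_\pi\rangle_{\Sym(14)\times\Sym(2)}
-\langle\chi_\pi,\chi_\pi\rangle_{\Sym(15)}=r_2+r_1(r_1-2).$$
This is positive when $\chi_\pi$ is nonlinear. Indeed, $r_2\ge1$ because
$16$ is not a triangular number, and $r_2=2$ if $r_1=1$.

Let $\tilde\rho$ be the sum of $\chi_\pi(1)\chi_\pi$ over the $\chi_\pi$
lying above members of $X$. Then $\tilde\rho$ equals $2\rho$ on $T$, and
vanishes outside $T$. Therefore
$$2\langle\rho^2,\varphi\rangle_T
=\langle\tilde\rho^2,\varphi\rangle_{\Sym(16)}\ge\tilde\rho(1)=2f.\qedhere$$
\end{proof}

\begin{thm}\label{alternating}
There is no central srg on $\Alt(m)$, for $m\ge5$.
\end{thm}

\begin{proof}
Let $\ell$ be the largest prime not exceeding $m$, and put $i=m-\ell$.
Since $\ell>m/2$, an $\ell$-cycle generates a Sylow subgroup. If
$i\le2$, this subgroup is self-centralising, and
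Corollary~\ref{selfcent} applies. So let $i\ge3$. Then
$m\in\{10,16,22,26,27,28\}$ or $m\ge34$.

Assume Hypotheses~\ref{alt-hyps}. The centraliser of an $\ell$-singular
element lies in that of an $\ell$-cycle. By Theorem~\ref{cyclic},
Lemma~\ref{estimates} applies with $c=\ell\,i!/2$. Write
$h(t)=\sqrt t\,(1-(1+\eta)t)$. This function is concave, so its minimum
on an interval is attained at an endpoint.

\setcounter{case}{0}
\begin{case}
The degree $m$ is at least $22$.
\end{case}

We claim that
\begin{equation}\label{factorials}
m!/i!>4^{m-4}m^7\quad\text{and}\quad m!/(i!)^2>m^{14}.
\end{equation}
For $(m,i)=(22,3)$, $(26,3)$, $(27,4)$ and $(28,5)$, this is a direct
calculation. The closest instance is
$22!/6>1.8\cdot10^{20}>4^{18}22^7$. For $m\ge34$, we use Nagura's
theorem \cite{Nagura} that there is a prime between $x$ and $6x/5$
whenever $x\ge25$. It gives $i\le m/6$, so $(i!)^6\le m!$. It is
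therefore enough to have $(m!)^{5/6}>4^{m-4}m^7$ and
$(m!)^{2/3}>m^{14}$. These hold for $m=34$, as $34!>10^{38}$. When $m$
increases by one, the left sides grow by factors greater than $10$, and
the right sides by factors less than $5$. This proves the claim.

Take $d=m^3/3$ and $b=b_0\sqrt m$, so that $b^2<4^{m-4}m^3$. Since
$c\le m\,i!/2$, the inequalities~\eqref{factorials} give
$$n>3db^2c\quad\text{and}\quad n>32c^2d^4.$$
By~\eqref{flarge}, $\eta^4<2c^2/n$, so $\eta<1/(2d)$.
Lemma~\ref{estimates}(2) now gives $w>1/(2d+1)$. At both $t=1/(2d+1)$
and $t=1/2$ we have $h(t)>1/\sqrt{3d}$. Hence
$h(w)>1/\sqrt{3d}>b\sqrt{c/n}$, contradicting Lemma~\ref{estimates}(1).

\begin{case}
The degree $m$ is $16$.
\end{case}

Here $n=10461394944000$ and $c=39$. By Lemmas~\ref{longcycle}
and~\ref{testchar}, we may take $b=49153$ and $d=104$.
From~\eqref{flarge} we get $\eta<1/208$, so Lemma~\ref{estimates}(2)
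gives $w>1/209$. Thus $f>5\cdot10^{10}$ and $\eta<10^{-4}$. A second
application of Lemma~\ref{estimates}(2) gives $w>0.0095$, and hence
$h(w)>0.096$. But $b\sqrt{c/n}<0.095$, contradicting
Lemma~\ref{estimates}(1).

\begin{case}
The degree $m$ is $10$.
\end{case}

Let $x$ be a $7$-cycle, and $z$ a $3$-cycle disjoint from it. Every
$7$-singular element generates a conjugate of $\langle x\rangle$ or
$\langle xz\rangle$. As $\rho$ is rational-valued,
Theorem~\ref{cyclic} shows that exactly one of $x$ and $xz$ lies in $S$.

The irreducible characters that distinguish $x$ from $xz$ come from the
partitions with $7$-core $(2,1)$. Up to conjugation these are $(9,1)$,
$(7,3)$, $(5,3,2)$ and $(4,3,2,1)$. The first three give characters of
degrees $9$, $75$ and $450$, with $\chi(x)-\chi(xz)$ equal to $3$, $-3$
and $3$, respectively. The last gives two Galois conjugate characters.
Choose $Z\in\{X,Y\}$ containing neither of these two. Then
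$$n/\delta=|\rho_Z(x)-\rho_Z(xz)|=3a,\quad\text{where }
a\in\{9,66,75,375,384,450,459\}.$$
By Lemma~\ref{primes}, $n/\delta$ divides $n/210=2^6\cdot3^3\cdot5$. So
$a=9$, whence $\alpha+|\beta|=27$ and $\alpha|\beta|\le182$. On the
other hand, $f>952$ by~\eqref{flarge}, and $\nu\le f(f+27)/n<0.51f$.
So~\eqref{nu} gives $\alpha|\beta|>0.49f>182$, a contradiction.
\end{proof}

\section{Groups of Lie type and Holomorphic Simple groups}

We first dispose of the sporadic groups, together with some small groups
of Lie type for which the primes needed below do not exist.

\begin{thm}\label{sporadic}
There is no central srg on a sporadic simple group, on the Tits group
${}^2F_4(2)'$, or on any of
$$\PSL_6(2),\ \PSL_7(2),\ \PSU_4(2),\ \PSp_6(2),\ \PSp_8(2),\
\POm_8^+(2),\ \POm_8^-(2).$$
\end{thm}

\begin{proof}
Let $\ell$ be the largest prime dividing the order of the group. In each
case a subgroup of order $\ell$ is self-centralising. For $\PSL_6(2)$
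and $\PSL_7(2)$ this subgroup is a maximal torus, of order $31$ or $127$;
for the other groups, see \cite{Atlas}. Now apply
Corollary~\ref{selfcent}.
\end{proof}

Every other simple group of Lie type can be written as $T=H/Z(H)$, where
$H=\mathbf H^F$ for a simply connected simple algebraic group
$\mathbf H$ in characteristic $p$ and a Steinberg endomorphism $F$. Let
$H^*$ be the dual group, so that $|H^*|=|H|$. Let $\mathbf A$ be an
$F$-stable maximal torus of $\mathbf H$, let $A=\mathbf A^F$, and let
$A^*\le H^*$ be the dual torus, so that $A^*\cong\Irr(A)$. We need two
facts about the Deligne--Lusztig characters $R_{\mathbf A}(\xi)$; see
\cite[(7.6.2)]{DL} and \cite[Chapter 13, especially 13.23 and 13.24]{DM}.
Let $\chi\in\Irr(H)$.
\begin{itemize}
\item[(L1)] If $g\in A$ has centraliser $\mathbf A$ in $\mathbf H$, then
  $$\chi(g)=\sum_{\xi\in\Irr(A)}
  \langle\chi,R_{\mathbf A}(\xi)\rangle\,\xi(g).$$
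\item[(L2)] Suppose that $\langle\chi,R_{\mathbf A}(\xi)\rangle\ne0$,
  and let $s\in A^*$ correspond to $\xi$. Then $\chi=\chi(1)\xi$ on
  $Z(H)$, and $\chi(1)$ is divisible by the part of $|H^*:C_{H^*}(s)|$
  that is prime to $p$.
\end{itemize}

The next lemma uses one prime in Theorem~\ref{cyclic} and another in
Corollary~\ref{link}. Pairs of tori on which few characters are
simultaneously nonzero were used by Malle, Saxl and Weigel \cite{MSW} to
study generation, and our choice of primes is modelled on theirs.

\begin{lem}\label{twoprimes}
Suppose that there are primes $\ell,\ell'\ne p$ dividing $n=|T|$, such
that
\begin{itemize}
\item[(a)] $\ell\nmid|Z(H)|$, and $A$ contains a cyclic Sylow
  $\ell$-subgroup of $H$, whose elements of order $\ell$ have
  centraliser $\mathbf A$ in $\mathbf H$; and
\item[(b)] $n_{\ell'}$ divides $|H^*:C_{H^*}(s)|$ for every
  $s\in A^*\setminus\{1\}$ whose order divides $|A:Z(H)|$.
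\end{itemize}
Then there is no central srg on $T$.
\end{lem}

\begin{proof}
Assume Hypotheses~\ref{hyps}, and let $g,h\in T$ be $\ell$-singular. By
(a), their preimages are conjugate to elements of $A$ with centraliser
$\mathbf A$. Suppose that $\chi\in\Irr(T)$ satisfies
$\chi(g)\ne\chi(h)$, and regard $\chi$ as a character of $H$. By (L1),
$\chi$ occurs in $R_{\mathbf A}(\xi)$ for some $\xi\ne1_A$. By (L2),
$\xi$ is trivial on $Z(H)$, so its order divides $|A:Z(H)|$. Now (b) and
(L2) show that $n_{\ell'}$ divides $\chi(1)$.

By Corollary~\ref{link}, $S$ contains all or none of the $\ell$-singular
elements. This contradicts Theorem~\ref{cyclic}.
\end{proof}

\begin{thm}\label{Lie-type}
There is no central srg on a finite simple group of Lie type.
\end{thm}

\begin{proof}
Let $T$ be such a group, over $\GF(q)$, and assume that $T$ is not
listed in Theorem~\ref{sporadic}. We verify the conditions of
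Lemma~\ref{twoprimes}. A sign $\eps$ distinguishes untwisted groups
($\eps=1$) from twisted groups ($\eps=-1$).

\setcounter{case}{0}
\begin{case}
The group $T$ appears in the following table.
\end{case}
$$
\begin{array}{l|l}
T&|A|\\ \hline
\PSL_2(q)&q\pm1,\text{ chosen with }|A:Z(H)|\text{ odd}\\
\PSL_3^\eps(q)&q^2+\eps q+1\\
\PSp_4(q)&q^2+1\\
{}^2B_2(q)&q+\sqrt{2q}+1\\
{}^2G_2(q)&q+\sqrt{3q}+1\\
G_2(q)&q^2\pm q+1,\text{ chosen prime to }3\\
{}^3D_4(q),\ F_4(q)&q^4-q^2+1\\
{}^2F_4(q)&q^2+\sqrt{2q^3}+q+\sqrt{2q}+1\\
E_6^\eps(q)&q^6+\eps q^3+1\\
E_8(q)&q^8+q^7-q^5-q^4-q^3+q+1
\end{array}
$$

Let $A$ be the cyclic maximal torus of the given order, and put
$a=|A:Z(H)|$. These are well-known tori, giving components of the prime
graph of $T$ \cite{Kondratev,Williams}. The number $a$ is greater than
$1$, and is coprime to $|Z(H)|$ and to $n/a$. Every nonidentity element
of $A$ or $A^*$ whose order divides $a$ is regular, and has that torus
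as its full centraliser. Thus (a) holds for any prime $\ell$ dividing
$a$. The index in (b) is $|H^*:A^*|=n/a$, so (b) holds for any prime
$\ell'\ne p$ dividing $n/a$. The order formulae show that there is such
a prime.

\medskip
For the remaining groups we use Zsigmondy's theorem \cite{Zsigmondy}:
for $i\ge3$, there is a prime modulo which $\eps q$ has order $i$,
unless $(\eps q,i)$ is $(2,6)$ or $(-2,3)$. Such a prime does not divide
$q^2-1$. The two exceptions affect only groups listed in
Theorem~\ref{sporadic}.

\begin{case}
The group $T$ is classical, and is not covered by Case 1.
\end{case}

We choose $A$, $\ell$ and $\ell'$ from the next table. The last two
columns give the order of $q$ (or of $\eps q$, in the first row) modulo
$\ell$ and modulo $\ell'$. For even $q$, we regard $\PSp_{2m}(q)$ as
$\Omega_{2m+1}(q)$.
$$
\begin{array}{ll|l|l|l}
T&&|A|&\ell&\ell'\\ \hline
\PSL_m^\eps(q)&m\ge4&(q^m-\eps^m)/(q-\eps)&m&m-1\\
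\Omega_{2m+1}(q)&m\ge3&q^m+1&2m&2m-2\\
\POm_{2m}^-(q)&m\ge4&q^m+1&2m&2m-2\\
\PSp_{2m}(q),\ q\text{ odd}&m\ge4\text{ even}&q^m+1&2m&2m-2\\
&m\ge3\text{ odd}&q^m+1&2m&m\\
\POm_{2m}^+(q)&m\ge4\text{ even}&(q^{m-1}+1)(q+1)&2m-2&m-1\\
&m\ge5\text{ odd}&(q^{m-1}+1)(q+1)&2m-2&m
\end{array}
$$

In each row, $\ell\nmid|H:A|$, and the Sylow $\ell$-subgroup of $A$ is
cyclic. An element of order $\ell$ has distinct eigenvalues on the
natural module, except that the eigenvalue $1$ occurs twice for
$\POm_{2m}^+(q)$. No root takes the value $1$ on such an element, so it
is regular, and (a) holds.

Let $s\in A^*$ have order dividing $|A:Z(H)|$, and suppose that $\ell'$
divides $|C_{H^*}(s)|$. To prove (b), it is enough to show that $s=1$.
The group $H^*$ is the quotient by scalars of, respectively,
$${\rm GL}_m^\eps(q),\quad {\rm CSp}_{2m}(q),\quad
{\rm CO}_{2m}^-(q)^\circ,\quad {\rm SO}_{2m+1}(q),\quad
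{\rm CO}_{2m}^+(q)^\circ,$$
where $^\circ$ indicates the points of the identity component of the
conformal orthogonal group. Let $V$ be the natural module, and let
$\hat s$ be a preimage of $s$. As $\ell$ divides $|A^*|$, the element
$s$ commutes with elements of orders $\ell$ and $\ell'$. These primes do
not divide $q^2-1$, so $\hat s$ commutes with elements $y$ and $y'$ of
orders $\ell$ and $\ell'$, which preserve the form if there is one. Put
$W=[V,y]$ and $W'=[V,y']$. Both are $\hat s$-invariant.

Suppose first that $T=\PSL_m^\eps(q)$. The centraliser of $y$ is a
cyclic torus of order $q^m-\eps^m$, so the eigenvalues of $\hat s$ form
one orbit under $u\mapsto u^{\eps q}$. The fixed space of $y'$ has
dimension $1$, and the eigenvalue of $\hat s$ on it satisfies
$u^{\eps q}=u$. Hence $\hat s$ is scalar.

In the other rows, let $\kappa\in\GF(q)$ be the factor by which $\hat s$
multiplies the form. Let $i$ be the order of $q$ modulo $\ell'$. If $i$
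is even, then $W'$ is a nondegenerate irreducible
$\langle y'\rangle$-module of dimension $i$. By Schur's lemma, $\hat s$
acts on it as an element $v\in\GF(q^i)$, and
$v^{q^{i/2}+1}=\kappa$. If $i$ is odd, then $W'$ is the sum of two
nonisomorphic, mutually dual irreducible modules of dimension $i$, on
which $\hat s$ acts as $v$ and $\kappa/v$, for some $v\in\GF(q^i)$. The
description for even $i$ also applies to $\ell$ and $W$; let $u$ be the
field element by which $\hat s$ acts on $W$. Comparing dimensions gives
$W\cap W'\ne0$, so $u$ is an eigenvalue of $\hat s$ on $W'$.

If $T$ is $\Omega_{2m+1}(q)$ or $\POm_{2m}^-(q)$, then $W=V$ and
$u^{q^m+1}=\kappa=u^{q^{m-1}+1}$. So $u\in\GF(q)$, and $\hat s$ is
scalar.

If $T=\PSp_{2m}(q)$ with $q$ odd, then $s=\hat s$ and $\kappa=1$. The
space $W$ is a hyperplane of minus type, $u^{q^m+1}=1$, and $s$ is
trivial on $W^\perp$. For even $m$, we also have $u^{q^{m-1}+1}=1$, so
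$u=\pm1$. Since $|A:Z(H)|=(q^m+1)/2$ is odd, $s=1$. For odd $m$, we have
$u\in\GF(q^m)$, so again $u=\pm1$. If $u=-1$, then $y'$ preserves $W$,
which is impossible because $\ell'$ does not divide
$|{\rm O}_{2m}^-(q)|$. So $s=1$.

Finally, let $T=\POm_{2m}^+(q)$. Here $u\in\GF(q^{2m-2})$ and
$u^{q^{m-1}+1}=\kappa$. For odd $m$, we also have $u\in\GF(q^m)$, so
$u\in\GF(q)$. For even $m$, we have $u\in\GF(q^{m-1})$, so $u^2=\kappa$;
as $m-1$ is odd, again $u\in\GF(q)$. In both cases $\kappa/u=u$, so
$u^{-1}\hat s$ is an isometry fixing $W+W'$ pointwise. Now $W$ has minus
type and dimension $2m-2$, while $W'$ has plus type and dimension at
least $2m-2$. So $W+W'$ contains a hyperplane. The identity component
contains no reflections, and therefore $\hat s$ is scalar.

\begin{case}
The group $T$ is $E_7(q)$.
\end{case}

Let $A$ be the Coxeter torus, of order $(q+1)(q^6-q^3+1)$. Choose $\ell$
and $\ell'$ modulo which $q$ has orders $18$ and $7$. Then $A$ contains
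a cyclic Sylow $\ell$-subgroup of $H$. By \cite{Deriziotis}, the
connected centraliser of a noncentral element of $A$ or $A^*$ is either
the torus itself, or has type ${}^2A_2(q^3)$ or ${}^2E_6(q)$ with a
central torus of order $q+1$. The last two groups have no central
element of order $\ell$, so (a) holds. None of the three has order
divisible by $\ell'$, and the connected centraliser has index at most
$2$ in the full centraliser. So (b) holds.
\end{proof}

Theorems~\ref{alternating}, \ref{sporadic} and~\ref{Lie-type} cover all
the groups in the Classification of Finite Simple Groups, and so we have
our main result.

\begin{cor}\label{main}
There is no central srg on a finite nonabelian simple group.
\end{cor}

Let $T$ be a nonabelian simple group. A \emph{holomorphic simple group}
is a permutation group $G$ on $T$ with
$T\rtimes\Inn(T)\le G\le T\rtimes\Aut(T)$. The smallest of these is
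$T\times T$, acting by left and right multiplication, and it is
primitive. The other seven types of primitive or quasiprimitive group
are the affine, almost simple, simple diagonal, product action, compound
holomorphic, compound diagonal and twisted wreath types.

\begin{cor}\label{noHS}
A strongly regular graph that admits a holomorphic simple group of
automorphisms is complete or null. For each of the other seven types,
there is a nontrivial strongly regular graph that admits a
vertex-primitive group of that type.
\end{cor}

\begin{proof}
A graph on $T$ that is invariant under $T\times T$ is a Cayley graph
whose connection set is a union of conjugacy classes. If it is neither
complete nor null, then primitivity implies that both it and its
complement are connected. So the first assertion follows from
Corollary~\ref{main}.

Paley graphs give examples of affine type, and the Petersen graph gives
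one of almost simple type. The group $T\wr\Sym(3)$ acts primitively,
with simple diagonal type, on the cosets of the diagonal subgroup of
$T^3$. Join two cosets if they have representatives differing in exactly
one coordinate. The result is the Latin square graph of $T$, an srg with
parameters $(|T|^2,3|T|-3,|T|,6)$. Finally, if $G_0$ is primitive and
not regular, of degree $b$, then $G_0\wr\Sym(2)$ acts primitively on the
srg $K_b\square K_b$. Taking $G_0$ of almost simple, holomorphic simple,
simple diagonal and twisted wreath type gives the four remaining types.
\end{proof}

We end with three further consequences. The first is sharp, since the
four rational classes of $\Alt(5)$ are the superclasses of a
supercharacter theory.

\begin{cor}
Let $T$ be a finite nonabelian simple group. Then
\begin{enumerate}
\item $T$ has no supercharacter theory with exactly three superclasses;
\item an inverse-closed difference set in $T$ that is a union of
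  conjugacy classes has size $0$, $1$, $|T|-1$ or $|T|$; and
\item no partial geometry with a pair of noncollinear points has a
  collineation group that acts on its points as a holomorphic simple
  group on $T$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the sums of the superclasses $\{1\}$, $S$ and $S'$ would span a
central Schur ring \cite{Hendrickson}. Inversion permutes the
superclasses, and $T$ contains an involution, so $S=S^{-1}$. Then
$\Cay(T,S)$ is strongly regular, and is neither complete nor null. In
(2), either the difference set or its complement omits the identity, and
is then the connection set of a strongly regular Cayley graph. In (3),
the collinearity graph is strongly regular, and is neither complete nor
null. All three statements now follow from Corollary~\ref{noHS}.
\end{proof}

\end{document}
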